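\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\mb}{\overline{\mathfrak{m}}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\eps}{\varepsilon}

\title{Levi subgroups and orbits of dual representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every rational representation of a real linear algebraic group, we construct a semialgebraic bijection between its orbits and those of the dual representation, under which the isotropy subgroups share a Levi subgroup. Corresponding orbits are vector bundles over the same compact manifold, and so are homotopy equivalent. This extends results of Arathoon and Montaldi, and of Arathoon, on the adjoint and coadjoint orbits of certain semidirect products. For any representation of any connected Lie group we obtain a bijection which preserves the homotopy type of the universal cover. An example shows that the passage to covers cannot be avoided, even for adjoint and coadjoint orbits.
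\end{abstract}

\section{Introduction}

A representation of a compact group carries an invariant inner product, which identifies its orbits with those of the dual representation. For a group which is not reductive the two families of orbits can look quite different. The affine group of the line, for instance, has an open coadjoint orbit and no open adjoint orbit.

Nevertheless, Cushman and van der Kallen \cite{CvdK} found a bijection between the adjoint and coadjoint orbits of the Poincar\'e group by classifying both. Arathoon and Montaldi \cite{AM} constructed such a bijection for the groups \emph{of Euclidean type}, which are the semidirect products of a compact group with a vector space, and proved that corresponding orbits are vector bundles over a common base. They asked how far this extends to other groups and to other dual pairs of representations. The furthest answer we know of is due to Arathoon \cite{Ar}. He reduces the existence of a bijection for a semidirect product to the existence of bijections for certain subgroups, verifies this hypothesis for the affine and Poincar\'e groups, and proves homotopy equivalence for the Poincar\'e group.

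We answer the question for all real linear algebraic groups and all their rational representations. Theorem~\ref{main} gives a bijection between the orbits in $V$ and the orbits in $V^*$ for which corresponding isotropy subgroups have a common Levi subgroup, and corresponding orbits are vector bundles over a common compact base. The pairs of points lying on corresponding orbits form a semialgebraic set, which gives one precise sense in which the bijection is geometric. In addition to the groups above, the theorem applies to the Galilei group, to parabolic subgroups of real reductive algebraic groups, and to every complex linear algebraic group.

The group $SL(2,\R)\ltimes\R^2$ shows the kind of bijection to expect. The adjoint orbits through points $(\omega,0)$ and the coadjoint orbits through points $(L,0)$ are both indexed by the adjoint orbits of $SL(2,\R)$, and we pair them off. The remaining coadjoint orbits are indexed by a line, namely the dual of the Lie algebra of the stabiliser of a non-zero covector. The remaining adjoint orbits are the single orbit $\{0\}\times(\R^2\setminus\{0\})$ and, for each of the two classes of non-zero nilpotent $\omega$, a family indexed by the non-zero elements of $\R^2/\Imag\omega$ up to sign. All of these remaining orbits have the homotopy type of a circle, and we match them by cutting the line into a point and two open half-lines.

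There are two classical relatives of our result. Brauer's permutation lemma \cite[Chapter 6]{Isaacs} implies that a linear group over a finite field has as many orbits on $V$ as on $V^*$. Pyasetskii \cite{Py} proved the same for a connected complex algebraic group with finitely many orbits. His bijection does not preserve homotopy type: for $\mathbb{C}^\times$ acting on $\mathbb{C}$ it exchanges the origin and the open orbit.

Our proof takes from \cite{AM,Ar} the idea of comparing both families of orbits with those of an intermediate set, which fibres in two ways. The new step is to pose the problem for a dual pair of affine spaces, keeping only the points which we call \emph{admissible}. In this form the problem reproduces itself on passing to little groups, and it can be solved by induction with no classification of orbits. Admissibility is analogous to the condition defining the `good' classes in Gallagher's count of characters of a finite group \cite{Ga}.

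Section~\ref{sec:alg} treats algebraic groups, and Section~\ref{sec:lie} treats arbitrary connected Lie groups. For these we prove in Theorem~\ref{lie} that there is always a bijection under which the universal covers of the orbits are homotopy equivalent, and we give two conditions under which the orbits themselves are. Some condition is needed: Theorem~\ref{counter} exhibits a connected Lie group with an adjoint orbit which is homotopy equivalent to no coadjoint orbit.

\subsection{Notation}
All representations are real and finite-dimensional, and $V^*$ carries the contragredient action. We write $G_x$ for the isotropy subgroup of a point $x$, and $\orb^G_x$ for its orbit, which always has the manifold topology of $G/G_x$. Lie algebras are denoted by the corresponding Gothic letters, and the annihilator of a subspace $F$ by $F^\circ$.

\begin{defn}
A subgroup $G\subset GL(n,\R)$ is \emph{of algebraic type} if it is open in its real Zariski closure. A representation of $G$, or a homomorphism $G\to\R$, is \emph{rational} if it is given by polynomials in the entries of $g$ and $(\det g)^{-1}$.
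\end{defn}

Such a group has finitely many components, and its adjoint representation is rational. The image and the isotropy subgroups of a rational representation are again of algebraic type. Compact Lie groups are real algebraic and their representations are rational, so groups of Euclidean type are of algebraic type.

We use two facts about semialgebraic sets \cite[Chapters 2 and 6]{vdD}. First, a set defined from semialgebraic sets by a first-order formula is semialgebraic. Second, a semialgebraic equivalence relation has a semialgebraic set of representatives; in particular, a semialgebraic surjection has a semialgebraic section. We refer to the second fact as \emph{semialgebraic choice}.

\section{Orbits of algebraic groups}\label{sec:alg}
In this section all groups are of algebraic type and all representations are rational. We first describe the invariant of an orbit which the bijection will preserve, and settle the reductive case. We then construct the bijection by induction, and finally draw the geometric consequences.

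\subsection{Levi subgroups}
The \emph{unipotent radical} $N$ of $G$ is its largest normal subgroup consisting of unipotent matrices. The exponential map $\mathfrak{n}\to N$ is a polynomial bijection with polynomial inverse. A group of algebraic type, connected or not, is \emph{reductive} if its unipotent radical is trivial. Its representations are then completely reducible and have reductive image. Compact groups are reductive, and every compact subgroup of $G$ is conjugate into any given maximal compact subgroup. We shall need three theorems of Mostow.
\begin{itemize}
\item[(M1)] There is a reductive subgroup $M$ with $G=M\ltimes N$, and every reductive subgroup of $G$ is conjugate to a subgroup of $M$ \cite{MoLevi}. Any such $M$ is called a \emph{Levi subgroup}.
\item[(M2)] If $R_1\subset R\subset GL(U)$ are reductive, then $U$ has an inner product for which both groups are closed under transposition \cite{MoSelf}, \cite[Section 1]{BHC}.
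\item[(M3)] Let $K$ be a maximal compact subgroup of $G$, and let $x$ be a point of a representation such that $K_x$ is maximal compact in $G_x$. Then the inclusion $\orb^K_x\subset\orb^G_x$ is a homotopy equivalence, and $\orb^G_x$ is a $K$-equivariant vector bundle over $\orb^K_x$ \cite{MoFib}; see also \cite[Theorem 8.1]{KSS}.
\end{itemize}
These results are often stated for the full group of real points. They pass to open subgroups because, respectively, $N$ is connected, the positive factor in a polar decomposition lies in the identity component, and an orbit of an open subgroup is a union of components of the full orbit.

The Levi subgroups are exactly the maximal reductive subgroups. Hence a Levi subgroup of $G$ is also a Levi subgroup of every subgroup of algebraic type containing it. We also note that if each of two reductive subgroups is conjugate into the other, then they are conjugate, as one sees by comparing dimensions and numbers of components.

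\begin{defn}
The \emph{Levi type} of an orbit $\orb^G_x$ is the $G$-conjugacy class of a Levi subgroup of $G_x$. Let $X$ and $X'$ be invariant subsets of representations of $G$. A \emph{matching} between them is a subset
\[
\mathcal{R}=\bigcup_{\orb\in X/G}\orb\times\Phi(\orb)\;\subset\;X\times X',
\]
where $\Phi\colon X/G\to X'/G$ is a bijection preserving Levi type.
\end{defn}

The inverse of a matching and the composite of two matchings, in the sense of relations, are matchings. Matchings can also be assembled from those of little groups. Suppose that $X\to Y$ and $X'\to Y$ are equivariant maps to a third such set, and that $\Sigma\subset Y$ contains exactly one point of each orbit. For each $y\in\Sigma$ let $\mathcal{R}_y$ be a matching, for the group $G_y$, between the two (possibly empty) fibres over $y$. Then
\begin{equation}\label{assemble}
\mathcal{R}=\{(gx,g'x')\mid g,g'\in G,\ y\in\Sigma,\ (x,x')\in\mathcal{R}_y\}
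\end{equation}
is a matching between $X$ and $X'$. Indeed, the $G$-orbits lying over $\orb^G_y$ correspond bijectively to the $G_y$-orbits in the fibre over $y$, and a point of that fibre has the same isotropy subgroup in $G_y$ as in $G$.

\begin{propn}\label{reductive}
Let $U$ be a representation of $G$ whose image $R$ is reductive. Take any inner product on $U$ for which $R$ is closed under transposition, and let $u\mapsto u^\flat$ be the resulting isomorphism $U\to U^*$. This map sends each orbit onto an orbit of the same Levi type.
\end{propn}
\begin{proof}
The map $\theta(r)=(r^T)^{-1}$ is an involution of $R$ satisfying $(ru)^\flat=\theta(r)u^\flat$. Thus orbits are sent onto orbits, and $R_{u^\flat}=\theta(R_u)$.

We recall why every reductive subgroup $R_1\subset R$ is conjugate in $R$ to a $\theta$-stable one. By (M2) there is a second inner product for which both $R$ and $R_1$ are closed under transposition. Write it as $(Su,u')$, where $S=\exp(2P)$ with $P$ symmetric, so that its transposition is $r\mapsto S^{-1}r^TS$. It follows that $\exp(P)R_1\exp(-P)$ is $\theta$-stable and that $S$ normalises $R$. The normaliser of the Zariski closure of $R$ is algebraic and contains all powers of $S$. It therefore contains $\exp(tP)$ for every real $t$, because a linear combination of real exponentials with infinitely many zeros vanishes identically. Differentiating $r\exp(tP)r^{-1}\exp(-tP)$ now gives $\Ad_rP-P\in\mathfrak{r}$ for all $r\in R$. Write $P=P_1+P_2$, with $P_1$ in $\mathfrak{r}$ and $P_2$ in an $R$-invariant complement to $\mathfrak{r}$ in $\mathfrak{gl}(U)$. Then $\Ad_rP_2-P_2$ lies in both $\mathfrak{r}$ and the complement, so $P_2$ commutes with $R$. Hence the conjugate of $R_1$ by $\exp P$ equals its conjugate by $\exp P_1\in R$, as required.

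Apply this to the image of a Levi subgroup $M$ of $G_u$. We obtain $g\in G$ such that $gMg^{-1}$ has $\theta$-stable image. This group fixes $gu$, and so it also fixes $(gu)^\flat$, which lies on the orbit of $u^\flat$. By (M1), $M$ is conjugate into a Levi subgroup $M'$ of $G_{u^\flat}$. The same argument shows that $M'$ is conjugate into $M$, and so the two are conjugate.
\end{proof}

\subsection{Admissible points}
The fibres of a quotient map between representations are affine spaces, on which the little groups need not have fixed points. An induction must therefore allow affine actions, and we set these up in a self-dual way.

\begin{defn}
A \emph{marked representation} of $G$ is a representation $E$ together with non-zero fixed elements $e\in E$ and $\eps\in E^*$ such that $\eps(e)=0$. Its \emph{affine space} is
\[
A(E)=\{x\in E\mid\eps(x)=1\}/\R e\;\subset\;E/\R e .
\]
A point $[x]$ of $A(E)$ is \emph{admissible} if its isotropy subgroup fixes the vector $x$. This does not depend on the representative $x$. The admissible points form an invariant subset $A_0(E)$.
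\end{defn}

The dual $E^*$ is a marked representation with the roles of $e$ and $\eps$ exchanged, and our aim is to match $A_0(E)$ with $A_0(E^*)$. We call $E$ \emph{split} if there is an invariant decomposition
\begin{equation}\label{split}
E=\R x_0\oplus U\oplus\R e,\qquad \eps(x_0)=1,\quad U\subset\ker\eps .
\end{equation}
In that case $x_0$ is fixed, every point of $A(E)$ and $A(E^*)$ is admissible, and these two spaces are equivariantly identified with $U$ and $U^*$.

\begin{propn}\label{irreducible}
Let $E$ be a marked representation for which $\ker\eps/\R e$ is zero or irreducible. Then $G$ has reductive image on $\ker\eps/\R e$. If $E$ is not split, then $A_0(E)$ and $A_0(E^*)$ are either both empty, or are single orbits of the same Levi type; that is, $A_0(E)\times A_0(E^*)$ is a matching.
\end{propn}
\begin{proof}
Write $G=M\ltimes N$. A unipotent group fixes a non-zero vector in every non-zero representation, and the vectors fixed by $N$ form a $G$-invariant subspace. Therefore $N$ acts trivially on $\ker\eps/\R e$, which proves the first claim.

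Choose a decomposition \eqref{split} which is invariant under $M$. Then $U$ is zero or irreducible under $M$. Let $\mathfrak{s}$ be the image of $\mathfrak{n}$ in $\mathfrak{gl}(E)$. Every $X\in\mathfrak{s}$ has the form
\[
Xx_0=u_X+c_Xe,\qquad Xu=\lambda_X(u)e\quad(u\in U),\qquad Xe=0,
\]
where $u_X\in U$, $\lambda_X\in U^*$ and $c_X\in\R$. The linear maps $X\mapsto u_X$ and $X\mapsto\lambda_X$ are $M$-equivariant, so each is zero or surjective. We assume that $E$ is not split, so that $\mathfrak{s}\ne0$.

Let $C$ be the operator $x\mapsto\eps(x)e$. If $C\in\mathfrak{s}$, then some element of $N$ acts as $1+C$. This element fixes every point $[x]$ of $A(E)$ and moves its representative $x$, so $A_0(E)$ is empty. The condition $C\in\mathfrak{s}$ is unchanged on passing to $E^*$, so $A_0(E^*)$ is empty as well.

Suppose now that $C\notin\mathfrak{s}$. An element $X\in\mathfrak{s}$ is then determined by $(u_X,\lambda_X)$. Moreover $[X,X']=(\lambda_X(u_{X'})-\lambda_{X'}(u_X))C$, and hence
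\begin{equation}\label{isotropic}
\lambda_X(u_{X'})=\lambda_{X'}(u_X)\qquad\text{for all }X,X'\in\mathfrak{s}.
\end{equation}
We claim that $A_0(E)$ is a single orbit containing a point fixed by $M$. There are two cases.

In the first case, $X\mapsto u_X$ is non-zero, and so surjective. If $u_X=0$ then \eqref{isotropic} gives $\lambda_X=0$, and thus $X=0$. The map is therefore bijective. Since $\exp X$ acts on $A(E)$ as translation by $u_X$, the action on $A(E)$ is transitive. An element $nm\in G$, with $n\in N$ and $m\in M$, fixes $[x_0]$ only if $n$ acts trivially on $E$, and then it fixes $x_0$. Hence $[x_0]$ is admissible, and the claim holds.

In the second case, $u_X=0$ for all $X$. Then $X\mapsto\lambda_X$ is injective and non-zero, and so bijective. The group $N$ fixes every point of $A(E)$, and
\[
\exp(X)(x_0+u)=x_0+u+(c_X+\lambda_X(u))e .
\]
There is exactly one $u_0\in U$ with $c_X+\lambda_X(u_0)=0$ for all $X$. So $[x_0+u_0]$ is the only point whose representatives are fixed by $N$, and no other point is admissible. As $N$ is normal, this point is fixed by $M$, which means that $M$ fixes $u_0$. Thus all of $G$ fixes $x_0+u_0$, and the claim holds again.

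The claim applies equally to $E^*$. Both orbits therefore have the Levi type of $M$.
\end{proof}

\subsection{Matching the orbits}

\begin{thm}\label{marked}
For every marked representation $E$ there is a semialgebraic matching between $A_0(E)$ and $A_0(E^*)$.
\end{thm}
\begin{proof}
We first construct a matching, by induction on $\dim E$ and for all groups at once. If $\ker\eps/\R e$ is zero or irreducible, we use Proposition~\ref{irreducible}, together with (M2) and Proposition~\ref{reductive} in the split case. Otherwise there is an invariant subspace $F$ with $\R e\subsetneq F\subsetneq\ker\eps$. Put
\[
Y=\{y\in E/F\mid\eps(y)=1\},\qquad Z=\{z\in F^*\mid z(e)=1\},
\]
and define an invariant subset of $Y\times Z$ by
\begin{equation}\label{middle}
D=\{(y,z)\mid\langle\xi,gx\rangle=\langle\xi,x\rangle\text{ for all }g\in G_y\cap G_z\}.
\end{equation}
Here $x\in E$ is any lift of $y$, and $\xi\in E^*$ is any extension of $z$. The choice of $x$ is immaterial because $g$ fixes $z$, and the choice of $\xi$ is immaterial because $gx-x\in F$.

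For $y\in Y$, let $E_y=\R x\oplus F$ be the preimage in $E$ of the line $\R y$. With $e$ and the restriction of $\eps$, this is a marked representation of $G_y$, and $\dim E_y<\dim E$. We identify its two sets of admissible points.
\begin{itemize}
\item[--] The space $A(E_y)$ is the fibre over $y$ of the projection $A(E)\to Y$. A point of this fibre has the same isotropy subgroup in $G_y$ as in $G$. So $A_0(E_y)$ is the fibre over $y$ of $A_0(E)\to Y$.
\item[--] Restriction to $F$ identifies $A(E_y^*)$ with $Z$. A point $z$ is admissible when $G_y\cap G_z$ fixes an extension $\xi\in E_y^*$ of $z$. This group already fixes $\xi|_F$, so the condition need only be tested on the vector $x$, where it is the condition in \eqref{middle}. So $A_0(E_y^*)$ is the fibre over $y$ of $D\to Y$.
\end{itemize}
By induction these two fibres admit a matching for $G_y$. Formula \eqref{assemble} then gives a matching between $A_0(E)$ and $D$.

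Now repeat the argument with $(E^*,F^\circ)$ in place of $(E,F)$. We have $\R\eps\subsetneq F^\circ\subsetneq(\R e)^\circ$, together with $E^*/F^\circ=F^*$ and $(F^\circ)^*=E/F$. Thus $Y$ and $Z$ change places. The condition in \eqref{middle} is unchanged, since $\langle g\xi,x\rangle=\langle\xi,g^{-1}x\rangle$. We obtain a matching between $A_0(E^*)$ and $D$, and composition gives one between $A_0(E)$ and $A_0(E^*)$.

To see that the matching can be taken semialgebraic, we run the same induction with parameters. By a \emph{family} we mean a collection of groups $G_t\subset GL(n,\R)$ of algebraic type with marked representations $(\rho_t,e_t,\eps_t)$ on $\R^d$, indexed by a semialgebraic set $T$, such that
\[
\{(t,g,\rho_t(g),e_t,\eps_t)\mid t\in T,\ g\in G_t\}
\]
is semialgebraic. We show by induction on $d$ that every family has matchings $\mathcal{R}_t$ for which $\{(t,x,\xi)\mid([x],[\xi])\in\mathcal{R}_t\}$ is semialgebraic. The existence of a subspace $F$ of given dimension, and the existence of a splitting \eqref{split}, are first-order conditions on $t$. After a finite semialgebraic partition of $T$, we may thus assume that one of the following cases holds for all $t$.

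If there is no $F$ and no splitting, then $\mathcal{R}_t$ is the product of the two admissible sets, and admissibility is a first-order condition.

If there is no $F$ but there is a splitting, we use semialgebraic choice to select a splitting and an inner product on $U$ for which the image of $G_t$ is closed under transposition. Then $\mathcal{R}_t=\{(gu,u^\flat)\mid g\in G_t,\ u\in U\}$ has a first-order definition.

If there is an $F$ of a given dimension, we select $F_t$ semialgebraically. We also select a set $\Sigma$ of representatives for the relation $(t,y)\sim(t,gy)$, where $y\in Y_t$ and $g\in G_t$, and a basis of $E_y$ for each $(t,y)\in\Sigma$. The groups $(G_t)_y$ acting on the spaces $E_y$ then form a family indexed by $\Sigma$, to which the inductive hypothesis applies. We do the same on the dual side. Since \eqref{assemble} and the composition of relations are given by first-order formulas, the induction is complete.
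\end{proof}

\begin{cor}\label{twisted}
Let $V$ be a representation of $G$ and let $\chi\colon G\to\R$ be a rational homomorphism. There is a semialgebraic matching between
\[
\{v\in V\mid\chi(G_v)=0\}\quad\text{and}\quad\{p\in V^*\mid\chi(G_p)=0\}.
\]
In particular, taking $\chi=0$, there is a semialgebraic matching between $V$ and $V^*$.
\end{cor}
\begin{proof}
Let $G$ act on $E=\R\oplus V\oplus\R$ by $g(s,v,t)=(s,gv,t+s\chi(g))$, and put $e=(0,0,1)$ and $\eps(s,v,t)=s$. The dual action is $g(\sigma,p,\tau)=(\sigma-\tau\chi(g),gp,\tau)$. Hence $A(E)=V$ and $A(E^*)=V^*$, and in either space a point is admissible exactly when $\chi$ vanishes on its isotropy subgroup.
\end{proof}

To compare this with the earlier constructions, let $G=H\ltimes W$ with $W$ a vector space, and take $V=\g$, $\chi=0$ and $F=W\oplus\R e$. Then $D$ consists of the pairs $(\omega,p)\in\mathfrak{h}\times W^*$ with $p\circ\omega=0$. This is the set $\Delta$ of \cite{Ar}. For compact $H$, an invariant inner product identifies it with the Cartan subset of \cite{AM}.

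\subsection{Bundles and Cartan subsets}
We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a group of algebraic type, $K$ a maximal compact subgroup, and $V$ a rational representation. There is a bijection $\orb\mapsto\orb^*$ from the orbits in $V$ to the orbits in $V^*$ such that $\bigcup\orb\times\orb^*$ is a semialgebraic subset of $V\times V^*$, and such that the following hold.
\begin{enumerate}
\item For each $\orb$ there are $v\in\orb$ and $p\in\orb^*$ whose isotropy subgroups have a common Levi subgroup $M$. Each of the maps
\[
\orb\longleftarrow G/M\longrightarrow\orb^*
\]
is a composite of finitely many $G$-equivariant affine bundles.
\item The orbits $\orb$ and $\orb^*$ are $K$-equivariant vector bundles over the same homogeneous space of $K$. In particular they are homotopy equivalent.
\item The bijection is induced by a $K$-equivariant semialgebraic bijection $\varphi\colon\Delta\to\Delta^*$ between semialgebraic subsets of $V$ and $V^*$. Each $G$-orbit meets the relevant subset in a single $K$-orbit, whose inclusion is a homotopy equivalence.
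\end{enumerate}
In particular, all of this holds for the adjoint and coadjoint orbits of $G$.
\end{thm}
\begin{proof}
Let $\mathcal{R}$ be the matching of Corollary~\ref{twisted} for $\chi=0$. Corresponding orbits have the same Levi type, so we may choose $v$ and $p$ with $G_v=M\ltimes N_v$ and $G_p=M\ltimes N_p$, where $N_v$ and $N_p$ are the unipotent radicals. Let $N_v=N^1\supset N^2\supset\dots\supset N^k=\{1\}$ be the lower central series. The map $G/MN^{i+1}\to G/MN^i$ is the bundle associated with the action of $MN^i$ on the vector space $N^i/N^{i+1}$, where $M$ acts linearly and $N^i$ acts by translations. It is therefore an equivariant affine bundle. The same applies to $N_p$, and Part 1 follows.

Let $K_0$ be a maximal compact subgroup of $M$. After moving $v$ and $p$ by a common element of $G$ we may assume that $K_0\subset K$. By (M1), any compact subgroup of $G_v$ is conjugate within $G_v$ into $M$, and hence into $K_0$. So $K_0$ is maximal compact in $G_v$, and consequently $K_v=K_0$. The same holds for $p$. By (M3) both orbits are vector bundles over $K/K_0$, which proves Part 2.

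For Part 3, consider the pairs $(v,p)\in\mathcal{R}$ such that $K_v=K_p$ and this group is maximal compact in both $G_v$ and $G_p$. These pairs form a semialgebraic set, because $K$ is algebraic and $K_v$ is maximal compact in $G_v$ exactly when no $g\in G$ satisfies $K_v\subsetneq G_v\cap gKg^{-1}$. We have just shown that every $\orb\times\orb^*$ contains such a pair. Select one from each by semialgebraic choice. Let $\Delta$ and $\Delta^*$ be the unions of the $K$-orbits of the selected points $v$ and $p$ respectively, and put $\varphi(kv)=kp$. This is a well-defined bijection since $K_v=K_p$, and the last assertion is (M3).
\end{proof}

Two natural strengthenings of the theorem are false. The bijection cannot in general be a homeomorphism of orbit spaces, as the open coadjoint orbit of the affine group of the line shows. Nor can Part 1 be improved to say that one orbit is an equivariant bundle over the other, as is proved in \cite{AM} for the Euclidean group. To see this, take $G=SE(2)\times SE(2)$ and an adjoint orbit $\R^2\times S^1$, with isotropy subgroup $SO(2)\times\R^2$. The coadjoint orbits with the homotopy type of a circle are products of a point and a cylinder, with isotropy subgroup $SE(2)\times\R$ or $\R\times SE(2)$. No conjugate of either group contains $SO(2)\times\R^2$ or is contained in it, so there is no equivariant map in either direction.

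\section{Orbits of connected Lie groups}\label{sec:lie}
We now let $G$ be any connected Lie group and $V$ any representation. The orbits depend only on the image of $G$, so in the first two subsections we take $G$ to be a connected Lie subgroup of $GL(V)$, not necessarily closed. We compare its orbits with those of a group of algebraic type.

\subsection{The algebraic hull}
\begin{defn}
The \emph{algebraic hull} $\Gb$ of $G$ is the identity component, in the usual topology, of the Zariski closure of $G$ in $GL(V)$.
\end{defn}

The hull is of algebraic type. A theorem of Chevalley \cite[Section 7.9]{Borel} states that $[\gb,\gb]=[\g,\g]$. Hence $G$ is normal in $\Gb$, and $\mathfrak{a}=\gb/\g$ is abelian. Fix a decomposition $\Gb=\overline{M}\ltimes\overline{N}$ as in (M1). The quotient of a connected reductive algebraic group by its derived group is an algebraic torus, which has no non-trivial unipotent elements. Therefore
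\begin{equation}\label{unipotent}
\mathfrak{u}\subset[\mb,\mb]\oplus\nb
\end{equation}
whenever $\mathfrak{u}$ is the Lie algebra of a unipotent subgroup of $\Gb$.

\begin{propn}\label{hull}
Let $x$ be a point of $V$ or $V^*$, and write $\Gb_x=M\ltimes N_x$ as in \textup{(M1)}.
\begin{enumerate}
\item The $G$-orbits contained in $\orb^{\Gb}_x$ are all diffeomorphic. There is only one if $\g+\gb_x=\gb$, and otherwise there are continuum many.
\item The universal covers of $\orb^G_x$ and $\orb^{\Gb}_x$ are homotopy equivalent.
\item If $G$ contains a maximal compact subgroup of $\Gb$, then $\orb^G_x$ is homotopy equivalent to $\orb^{\Gb}_x$.
\item If $G$ contains $\overline{N}$, then $\orb^G_x$ is homotopy equivalent to $G/(G\cap M)$.
\end{enumerate}
\end{propn}
\begin{proof}
Let $\widetilde{G}$ be the universal cover of $\Gb$. The projection $\gb\to\mathfrak{a}$ integrates to a surjective homomorphism $\pi\colon\widetilde{G}\to\mathfrak{a}$. Its kernel $Q$ is connected, because $\mathfrak{a}$ is simply connected, and so $Q$ is a covering group of $G$. Let $S$ be the identity component of $\widetilde{G}_x$. Then $\pi(S)$ is the subspace $\mathfrak{b}=(\g+\gb_x)/\g$.

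Since $G$ is normal, $\Gb$ permutes the $G$-orbits in $\orb^{\Gb}_x$ transitively and by diffeomorphisms. These orbits are indexed by $Q\backslash\widetilde{G}/\widetilde{G}_x=\mathfrak{a}/\pi(\widetilde{G}_x)$, which is the quotient of the vector space $\mathfrak{a}/\mathfrak{b}$ by a countable subgroup. This proves Part 1.

The universal cover of $\orb^{\Gb}_x$ is $\widetilde{G}/S$. The map $\widetilde{G}/S\to\mathfrak{a}/\mathfrak{b}$ induced by $\pi$ is a fibre bundle over a contractible base, with fibre $Q/(Q\cap S)$. This fibre is therefore homotopy equivalent to $\widetilde{G}/S$, and in particular it is simply connected. It covers $Q/Q_x=\orb^G_x$, since $Q\cap S$ is open in $Q_x$. This proves Part 2.

A maximal compact subgroup of $\Gb$ is a deformation retract of $\Gb$, so its preimage in $\widetilde{G}$ is connected. Under the hypothesis of Part 3 this preimage lies in $Q$, and $\pi$ descends to $\Gb$. As $\Gb_x$ has finitely many components, $\pi(\widetilde{G}_x)/\mathfrak{b}$ is then a finite subgroup of a vector space, and so is trivial. Thus $\orb^{\Gb}_x$ is itself a fibre bundle over $\mathfrak{a}/\mathfrak{b}$, with fibre $\orb^G_x$.

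Under the hypothesis of Part 4, $\g$ contains $[\mb,\mb]\oplus\nb$, and so $N_x\subset G$ by \eqref{unipotent}. Hence $G_x=(G\cap M)\ltimes N_x$, and $G/(G\cap M)\to\orb^G_x$ is a fibre bundle with contractible fibre $N_x$.
\end{proof}

\subsection{Universal covers of orbits}
An orbit of $\Gb$ may break up into many orbits of $G$, and we must show that this happens for the same Levi types in $V$ as in $V^*$. This is the purpose of the homomorphism $\chi$ in Corollary~\ref{twisted}. The bijection below is found by comparing cardinalities, and we claim no regularity for it.

\begin{thm}\label{lie}
For any representation $V$ of a connected Lie group $G$, there is a bijection between the orbits in $V$ and the orbits in $V^*$ under which corresponding orbits have homotopy equivalent universal covers. If the image of $G$ contains either a maximal compact subgroup or the unipotent radical of its algebraic hull, then corresponding orbits are themselves homotopy equivalent.
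\end{thm}
\begin{proof}
Fix a reductive subgroup $M\subset\Gb$. Let $V_M$ and $V^*_M$ be the unions of the $\Gb$-orbits in $V$ and $V^*$ which have the Levi type of $M$. Each of these $\Gb$-orbits is homotopy equivalent to $\Gb/M$, as in Part 1 of Theorem~\ref{main}. By Proposition~\ref{hull}, any $G$-orbit in $V_M$ and any $G$-orbit in $V^*_M$ are therefore related in the way the theorem requires. It remains to show that $V_M/G$ and $V^*_M/G$ have the same cardinality.

If $G$ is transitive on every $\Gb$-orbit in $V_M$ and in $V^*_M$, this follows from Theorem~\ref{main}. Otherwise we may assume by symmetry that $G$ is not transitive on $\orb^{\Gb}_v$ for some $v\in V_M$. There is then a non-zero $\lambda\in\gb^*$ which vanishes on $\g+\gb_v$. It vanishes on $[\gb,\gb]$, and so it is fixed by the connected group $\Gb$. It follows from the Campbell--Hausdorff formula that
\[
\chi(m\exp X)=\lambda(X),\qquad m\in\overline{M},\ X\in\nb,
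\]
defines a rational homomorphism $\Gb\to\R$. By (M1) it vanishes on every reductive subgroup. Its differential agrees with $\lambda$ on $[\mb,\mb]\oplus\nb$, and hence by \eqref{unipotent} on the Lie algebra of every unipotent subgroup. Applying these two observations to the Levi subgroup and the unipotent radical of $\Gb_x$, we find that for every $x$ in $V_M$ or $V^*_M$,
\[
\lambda(\gb_x)=0\quad\Longleftrightarrow\quad\lambda(\mathfrak{m})=0\ \text{ and }\ \chi(\Gb_x)=0 .
\]
These conditions hold for $x=v$. Corollary~\ref{twisted} therefore provides $p\in V^*_M$ with $\chi(\Gb_p)=0$, and it follows that $\lambda$ vanishes on $\g+\gb_p$. By Part 1 of Proposition~\ref{hull}, both $V_M/G$ and $V^*_M/G$ have the cardinality of the continuum.
\end{proof}

\subsection{A counterexample}
Let $H=\R^2\times SO(3)$ act on $W=\mathbb{C}\oplus\mathbb{C}\oplus\R^3\oplus\R^3\oplus\R^3$ by
\begin{equation}\label{action}
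(s,t,r)(w_1,w_2,x,y,z)=\big(e^{2\pi is}w_1,\ e^{2\pi it}w_2,\ r(x+sz),\ r(y+tz),\ rz\big).
\end{equation}
Each of the parameters $s$ and $t$ drives a rotation and a shear together, and the algebraic hull would separate the two. If $W^*$ is identified with $W$ by the standard real inner product, the dual action is
\begin{equation}\label{dualaction}
(s,t,r)(w_1,w_2,x,y,z)=\big(e^{2\pi is}w_1,\ e^{2\pi it}w_2,\ rx,\ ry,\ r(z-sx-ty)\big).
\end{equation}

\begin{thm}\label{counter}
The connected Lie group $G=H\ltimes W$ has an adjoint orbit diffeomorphic to $S^1\times S^1\times SO(3)$. No coadjoint orbit of $G$ is homotopy equivalent to it.
\end{thm}
\begin{proof}
Let $w=(1,1,a,b,0)$, where $a,b\in\R^3$ are linearly independent. The adjoint orbit through $(0,w)\in\mathfrak{h}\times W$ is $\orb^H_w$, and \eqref{action} shows that $H_w=\mathbb{Z}^2\times\{1\}$. This gives the first claim.

Consider the coadjoint orbit through $(L,p)\in\mathfrak{h}^*\times W^*$. By Rawnsley's description \cite{Raw} (see also \cite[Theorem 1.1]{Ar}), it is an affine bundle over $H/J$, where $J$ is the isotropy subgroup of $L|_{\mathfrak{h}_p}$ for the coadjoint action of $H_p$. Suppose that this orbit is homotopy equivalent to $S^1\times S^1\times SO(3)$. Then $H/J$ has non-zero mod $2$ homology in degree $5$. It is a connected manifold of dimension at most $\dim H=5$, so it must be compact and $J$ must be discrete.

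Write $p=(w_1,w_2,x,y,z)$, and consider the homomorphism $f\colon H\to\R^3$ given by $f(s,t,r)=sx+ty$. By \eqref{dualaction}, every $h\in H_p$ satisfies $|z-f(h)|=|z|$. Thus $f(H_p)$ is a bounded subgroup of $\R^3$, and so is zero. Hence $f$ factors through the compact space $H/J$. This makes $f(H)$ bounded as well, and so $x=y=0$.

It follows that $H_p=\Gamma\times SO(3)_z$, where $\Gamma$ is a closed subgroup of $\R^2$ and $SO(3)_z$ is either a circle or all of $SO(3)$. In both cases every element of $\mathfrak{h}_p^*$ is fixed by a circle subgroup. This contradicts the discreteness of $J$.
\end{proof}

Thus the adjoint and coadjoint orbits of a connected Lie group can always be paired so that their homotopy groups agree in every degree greater than one, but they cannot always be paired by homotopy type. The two conditions in Theorem~\ref{lie} are sufficient for such a pairing, and we do not know a necessary and sufficient one.

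\end{document}
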